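\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Om}{\Omega}
\newcommand{\Pol}{\mathcal{P}_{n,d,K}}
\newcommand{\z}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bom}{\boldsymbol{\omega}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of dimension-free discretization\\ by small product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
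Let $f$ be an analytic polynomial in $n$ variables, of degree at most $d$ and of
degree less than $K$ in each variable. Becker, Klein, Slote, Volberg and Zhang
showed that its supremum on the polydisc is at most $C^d$ times its supremum on
a product of uniformly separated $K$-point sets, with $C$ independent of $n$.
We give a one-page proof of this theorem and of the accompanying interpolation
formula. It uses only Lagrange interpolation and the mean value property of
holomorphic functions of one variable, and it gives $C=2\Lambda+3$, where
$\Lambda$ is the largest Lebesgue constant of a factor.

For the $K$-th roots of unity this yields the constant $(9+2\log K)^d$. A second
application of the argument, together with an example, shows that the best $C$
for these sets is $1+\Theta(K^{-1}\log K)$.
\end{abstract}

\subjclass[2020]{41A17, 41A63, 41A05, 32A08}
\keywords{Discretization of the uniform norm, Remez-type inequality,
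interpolation formula, Lebesgue constant}

\maketitle

\section{Introduction and motivation}

A polynomial of degree less than $K$ in each of $n$ variables is determined by
its values on a product of $n$ sets with $K$ points each. Interpolating one
variable at a time bounds the polynomial in terms of these values, but loses a
constant factor for every variable. Becker, Klein, Slote, Volberg and Zhang
\cite{BKSVZ} proved that a polynomial of total degree $d$ loses only $d$
constant factors, however many variables it has.

The motivating example is the grid $\Om_K^n$, where $\Om_K$ is the group of
$K$-th roots of unity. There the theorem transfers dimension-free estimates,
such as the Bohnenblust--Hille inequality, from the polytorus to products of
cyclic groups, with applications to classical and quantum learning \cite{KSVZ}.
The purpose of this note is to give a short, direct proof of the theorem in its
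full generality.

\subsection{Main results: the discretization inequality and the interpolation
formula}

Let $\D$ be the closed unit disc, $\T$ the unit circle, and
$\|f\|_X=\sup_X|f|$. Fix integers $n,d\ge1$ and $K\ge2$. We write $\Pol$ for the
complex span of the monomials $\z^{\bal}=z_1^{\alpha_1}\cdots z_n^{\alpha_n}$
with $0\le\alpha_j\le K-1$ and $\sum_j\alpha_j\le d$.

The first two theorems are Theorems 1 and 2 of \cite{BKSVZ}, with explicit
constants.

\begin{theorem}\label{thm:main}
Let $Y_n=Z_1\times\dots\times Z_n$, where each $Z_j\subset\D$ consists of $K$
points at mutual distance at least $\eta>0$. Then
\[
\|f\|_{\D^n}\le C^d\,\|f\|_{Y_n}\qquad\text{for all }f\in\Pol,
\]
with $C=2K(2/\eta)^{K-1}+3$. If $Y_n=\Om_K^n$, one may take $C=9+2\log K$.
\end{theorem}

\noindent The constants in \cite{BKSVZ} are $C(K,\eta)^d$ and
$(\mathcal O(\log K))^{2d}$, respectively. As in that paper, the inequality
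follows from an interpolation formula.

\begin{theorem}\label{thm:interp}
Let $Y_n$ and $C$ be as in Theorem \ref{thm:main}. For every $\z\in\D^n$ there
are complex numbers $c_{\bxi}$, $\bxi\in Y_n$, such that
$\sum_{\bxi}|c_{\bxi}|\le C^d$ and
\begin{equation}\label{eq:interp}
f(\z)=\sum_{\bxi\in Y_n}c_{\bxi}f(\bxi)\qquad\text{for all }f\in\Pol.
\end{equation}
\end{theorem}

Each coefficient is a single integral over the circle; see \eqref{eq:coeff}.
Both theorems are proved in Section \ref{sec:proof}, which can be read on its
own.

\subsection{Theorems \ref{thm:main} and \ref{thm:interp} in the context of
earlier work}

On $\Om_2^n=\{\pm1\}^n$ the inequality holds with $C=1+\sqrt2$. This was observed
by Defant, Masty{\l}o and P\'erez \cite{DMP}: a multi-affine polynomial has the
same norm on $\{\pm1\}^n$ as on $[-1,1]^n$, and an estimate of Klimek
\cite{Klimek} passes from the real cube to the polydisc. Casta\~no-Mar\'in,
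N\'u\~nez-Alarc\'on and Santos \cite{CNS} show that this base is optimal.

We know of two earlier methods for $K\ge3$. Slote, Volberg and Zhang \cite{SVZ}
treat $\Om_K^n$, with a weaker constant. They pass to the finer grid
$\Om_{2K}^n$ and then decompose $f$ by means of Fourier multipliers. The second
method appears in \cite{KSVZ} for $\Om_K^n$ and in \cite{BKSVZ} for general
product sets. It encodes the Lagrange weights by random variables with four
possible phases, and lets the $n$ coordinates share $m$ such variables through a
random map. Collisions of this map cause an error. An expansion over set
partitions shows the error to be a polynomial in $1/m$, which is then removed by
extrapolation from $d$ values of $m$. The shortest account of this method known
to us is by Defant, Galicer, Mansilla, Masty{\l}o and Muro
\cite[Section 2.1]{DGMMM}. It treats $\Om_K^n$, with constant
$(\mathcal O(\log K))^d$.

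In the proof below the coordinates are sampled independently, from distributions
that depend on one parameter $w\in\T$. No error term arises, so the phase
decomposition, the random map, the partitions and the extrapolation are all
unnecessary.

Two of the ideas we use have earlier sources. Averaging $f$ against a product of
probability measures with suitable moments is the first step of \cite{SVZ}, where
it is done on $\Om_{2K}^n$. Bounding a polynomial at a complex point by its
values on a real ellipse, whose complexification passes through that point, is a
standard method in the theory of extremal functions of real convex bodies. See
Lundin \cite{Lundin}, Baran \cite{Baran}, and Burns, Levenberg and Ma`u
\cite{BLM}. Our observation is that this method applies to a finite product set
once each factor is replaced by its simplex of probability measures, and that an
adequate ellipse can be written down in one line. No result of these papers is
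needed in the proofs.

\section{Discussion: optimality and a corollary}

\subsection*{Sharp dependence on $K$ for roots of unity}
Let $C_*(d,K)$ be the least constant such that
$\|f\|_{\D^n}\le C_*(d,K)\|f\|_{\Om_K^n}$ for all $n$ and all $f\in\Pol$.
Question 1 of \cite{BKSVZ} asks how the optimal discretization constant depends
on $K$. For roots of unity, our method determines the answer up to a constant
factor in the exponent.

\begin{theorem}\label{thm:sharp}
For all $d\ge1$ and $K\ge2$,
\[
K^{\lfloor d/(2K)\rfloor}\le C_*(d,K)\le(4K)^{4d/K}.
\]
\end{theorem}

In particular $C_*(d,K)\le64^d$ for every $K$. The optimal base
$\sup_d C_*(d,K)^{1/d}$ lies between $K^{1/(2K)}$ and $(4K)^{4/K}$, so it is
$1+\Theta(K^{-1}\log K)$. Constants close to $1$ were known for $K>d$
\cite[Section 2.1]{DGMMM}. Theorem \ref{thm:sharp} is proved in Section
\ref{sec:sharp}, and is not needed for Theorems \ref{thm:main} and
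\ref{thm:interp}.

\begin{question}
Is the optimal base $1+(c+o(1))K^{-1}\log K$ as $K\to\infty$, and if so, what
is $c$?
\end{question}

\subsection*{Idea of the proof}
Lagrange interpolation writes $f(\z)$ as the integral of $f$ against a product
$\ell_1\otimes\dots\otimes\ell_n$ of complex measures of total mass one. If these
were positive, we would have $|f(\z)|\le\|f\|_{Y_n}$. We place each $\ell_j$ in a
family of measures depending rationally on $w$, which equals $\ell_j$ at $w=0$
and consists of probability measures for $|w|=1$. The price is one simple pole
inside the disc, located at the same point for all $j$.

The integral of $f$ against the product measure is now a rational function of
$w$. It equals $f(\z)$ at the origin and is bounded by $\|f\|_{Y_n}$ on the
circle. Since a monomial of $f$ involves at most $d$ variables, the pole has
order at most $d$, and $d$ Blaschke factors remove it.

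\subsection*{Discretization of $L^p$ norms}
It was noted in \cite{BKSVZ} that an interpolation formula on $\Om_K^n$ also
discretizes $L^p$ norms, taken with respect to the uniform probability measures.
Theorem \ref{thm:interp} gives the following form of that result; see Section
\ref{sec:lp}.

\begin{corollary}\label{cor:lp}
For $1\le p\le\infty$ and $f\in\Pol$,
\[
\|f\|_{L^p(\T^n)}\le(9+2\log K)^d\,\|f\|_{L^p(\Om_K^n)}.
\]
\end{corollary}

\section{Discretization on product sets}\label{sec:proof}

\subsection{Preparations in one variable}
For a $K$-point set $Z\subset\D$ and a point $x\in\D$, the \emph{Lagrange
weights} of $x$ on $Z$ are
\[
\ell(y)=\prod_{y'\in Z\setminus\{y\}}\frac{x-y'}{y-y'},\qquad y\in Z.
\]
They satisfy $\sum_y\ell(y)y^k=x^k$ for $0\le k\le K-1$, where $0^0=1$. In
particular $\sum_y\ell(y)=1$. We recall the classical bounds for the Lebesgue
constant $\Lambda(Z)=\max_{x\in\D}\sum_y|\ell(y)|$.

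\begin{lemma}\label{lem:lebesgue}
If the points of $Z$ are at mutual distance at least $\eta$, then
$\Lambda(Z)\le K(2/\eta)^{K-1}$. Moreover, $\Lambda(\Om_K)\le3+\log K$.
\end{lemma}

\begin{proof}
Each factor of $\ell(y)$ has modulus at most $2/\eta$, which gives the first
bound. On $\Om_K$,
\begin{equation}\label{eq:roots}
\ell(y)=\frac1K\sum_{k=0}^{K-1}(x\bar y)^k,\qquad\text{so}\qquad
K(1-x\bar y)\,\ell(y)=1-x^K.
\end{equation}
Since $\sum_y|\ell(y)|$ is subharmonic in $x$, we may assume $|x|=1$. On either
half-circle from $x$ to $-x$, list the points of $\Om_K$ in order as
$y_0,y_1,\dots$. Then $|\ell(y_0)|\le1$. For $s\ge1$ we have $|x-y_s|\ge4s/K$,
and so $|\ell(y_s)|\le1/(2s)$. Hence
$\sum_y|\ell(y)|\le2+\sum_{1\le s\le K/2}1/s\le3+\log K$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:interp}}
Fix $\z\in\D^n$ and let $\ell_j$ be the Lagrange weights of $z_j$ on $Z_j$. Let
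$\sigma$ be the uniform probability measure on $\T$.

\begin{prop}\label{prop:key}
For each $j$, let $\nu_j$ be a probability measure on $Z_j$ with
$|\ell_j(y)|\le B\nu_j(y)$ for all $y\in Z_j$. Let $m\ge0$ be an integer. Then
there are numbers $c_{\bxi}$ with $\sum_{\bxi\in Y_n}|c_{\bxi}|\le(2B+3)^m$ such
that
\[
\sum_{\bxi\in Y_n}c_{\bxi}\,\bxi^{\bal}=\z^{\bal}
\]
for every $\bal\in\{0,\dots,K-1\}^n$ for which the equality
\begin{equation}\label{eq:match}
\sum_{y\in Z_j}\nu_j(y)\,y^{\alpha_j}=z_j^{\alpha_j}
\end{equation}
fails for at most $m$ indices $j$.
\end{prop}

\begin{proof}
Put $R=2B+3$. For $w\in\T$ and $y\in Z_j$ let
\[
\mu_{j,w}(y)=\nu_j(y)+2\re\frac{\ell_j(y)-\nu_j(y)}{1+Rw}.
\]
These numbers sum to $1$ over $y$. They are nonnegative because
$|\ell_j-\nu_j|\le(B+1)\nu_j$ and $|1+Rw|\ge2(B+1)$. So $\mu_{j,w}$ is a
probability measure on $Z_j$. Define
\begin{equation}\label{eq:coeff}
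c_{\bxi}=R^m\int_\T b(w)^m\prod_{j=1}^n\mu_{j,w}(\xi_j)\,d\sigma(w),
\qquad\text{where}\quad b(w)=\frac{1+Rw}{R+w}.
\end{equation}
Since $|b|=1$ on $\T$, we have $\sum_{\bxi}|c_{\bxi}|\le R^m$.

Now fix $\bal$ as in the statement. On $\T$ the complex conjugate of $1/(1+Rw)$
is $w/(R+w)$, so
\[
\sum_{y\in Z_j}\mu_{j,w}(y)\,y^{\alpha_j}
=a_j+\frac{z_j^{\alpha_j}-a_j}{1+Rw}+\frac{a_j'\,w}{R+w}=:M_j(w),
\]
with the constants $a_j=\sum_y\nu_j(y)y^{\alpha_j}$ and
$a_j'=\sum_y\overline{\ell_j(y)}\,y^{\alpha_j}-a_j$. The rational function $M_j$
satisfies $M_j(0)=z_j^{\alpha_j}$. Its only possible singularity in $|w|<R$ is a
simple pole at $-1/R$, the zero of $b$, and this pole is absent when
\eqref{eq:match} holds. Thus $b^m\prod_jM_j$ is holomorphic in $|w|<R$, and the
mean value property gives
\[
\sum_{\bxi\in Y_n}c_{\bxi}\,\bxi^{\bal}
=R^m\int_\T b^m\prod_{j=1}^nM_j\,d\sigma
=R^m\,b(0)^m\prod_{j=1}^nM_j(0)=\z^{\bal}.\qedhere
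\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:interp}]
Apply Proposition \ref{prop:key} with
\[
\nu_j=\frac{|\ell_j|}{\sum_y|\ell_j(y)|},\qquad B=\max_j\Lambda(Z_j),\qquad m=d.
\]
Equality \eqref{eq:match} holds whenever $\alpha_j=0$, so for a monomial of
degree at most $d$ it fails for at most $d$ indices. Hence \eqref{eq:interp}
holds by linearity, and $2B+3\le C$ by Lemma \ref{lem:lebesgue}. This proves
Theorem \ref{thm:interp}. Theorem \ref{thm:main} follows from \eqref{eq:interp}
by the triangle inequality.
\end{proof}

\begin{rem}
The total degree was used only to bound the number of variables in each
monomial. Both theorems therefore hold for all polynomials of individual degree
at most $K-1$ whose monomials involve at most $d$ variables each. For $\Om_K^n$
this recovers \cite[Theorem 2.2]{DGMMM}.
\end{rem}

\section{The sharp estimate for the groups
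\texorpdfstring{$\Om_K^n$}{of roots of unity}}\label{sec:sharp}

Proposition \ref{prop:key} loses nothing in a coordinate where $\nu_j$ already
has the correct moment. At points slightly inside the disc, a truncated Poisson
kernel on $\Om_K$ has the correct moments of all orders below $K/2$. Matching
moments on a smaller torus and then dilating is an idea from
\cite[Section 2.1]{SVZ}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
Let $\kappa=\lceil K/2\rceil$ and $r=(4\kappa)^{-1/\kappa}$. For $|x|=r$ define
\[
\nu(y)=\frac1K\Big(1+2\re\sum_{s=1}^{\kappa-1}(x\bar y)^s\Big),\qquad y\in\Om_K.
\]
Since $2(\kappa-1)<K$, orthogonality of characters gives
\begin{equation}\label{eq:lowmoments}
\sum_{y\in\Om_K}\nu(y)\,y^k=x^k,\qquad0\le k<\kappa.
\end{equation}
Write $\zeta=x\bar y$. Using $|1-\zeta|\le1+r$ and
$1-r\ge(1-r^\kappa)/\kappa\ge3/(4\kappa)$, we get
\[
K\nu(y)=\frac{1-r^2}{|1-\zeta|^2}-2\re\frac{\zeta^\kappa}{1-\zeta}
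\ge\frac{1-r-2r^\kappa}{|1-\zeta|}\ge\frac1{4\kappa|1-\zeta|}.
\]
By \eqref{eq:roots} and $r^K\le1/4$, the Lagrange weights of $x$ satisfy
$K|\ell(y)|\le5/(4|1-\zeta|)$. So $\nu$ is a probability measure with
$|\ell|\le5\kappa\nu$.

Given $\z\in(r\T)^n$, let $\nu_j$ be this measure for $x=z_j$. By
\eqref{eq:lowmoments}, equality \eqref{eq:match} can fail only when
$\alpha_j\ge\kappa$. For a monomial of degree at most $d$, this happens for at
most $m=\lfloor d/\kappa\rfloor$ indices. Proposition \ref{prop:key} with
$B=5\kappa$ therefore gives
\[
\|f\|_{(r\T)^n}\le(10\kappa+3)^{d/\kappa}\|f\|_{\Om_K^n},\qquad f\in\Pol.
\]
For $\z\in\T^n$, the maximum principle for the polynomial $t\mapsto t^df(\z/t)$
on $|t|\le1/r$ gives $|f(\z)|\le r^{-d}\|f\|_{(r\T)^n}$. Since
$\|f\|_{\D^n}=\|f\|_{\T^n}$, we conclude that
\[
C_*(d,K)\le\big(4\kappa(10\kappa+3)\big)^{d/\kappa}
\le(8\kappa)^{2d/\kappa}\le(4K)^{4d/K}.
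\]
The last step holds because $\kappa\ge K/2\ge1$ and $(8t)^{1/t}$ decreases for
$t\ge1$.
\end{proof}

The example for the lower bound uses the standard device of replacing a product
of averages by an average over distinct indices. It is used for $K=2$ in
\cite[Lemma 2.1]{CNS}.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:sharp}]
For $n\ge K+2$, let $g$ be the average of the polynomials
\begin{equation}\label{eq:block}
\big(1-z_{i_1}z_{i_2}^{K-1}\big)\,z_{i_3}\cdots z_{i_{K+2}}
\end{equation}
over all tuples of distinct indices $i_1,\dots,i_{K+2}\in\{1,\dots,n\}$. Then
$g\in\mathcal P_{n,2K,K}$, and $|g(x,\dots,x)|=2$ whenever $x^K=-1$.

Let $\z\in\Om_K^n$ and $a=\frac1n\sum_jz_j$. Since $z_j^{K-1}=\bar z_j$, the
average of \eqref{eq:block} over \emph{all} tuples is $(1-|a|^2)a^K$. Its modulus
is at most $2/(K+1)$, because
\[
(K+1)(1-t)t^K\le(1-t)(1+t+\dots+t^K)\le1,\qquad0\le t\le1.
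\]
The proportion of tuples with a repeated index is at most $\binom{K+2}2/n$, and
\eqref{eq:block} has modulus at most $2$. Hence, for $n$ large enough,
\[
\|g\|_{\Om_K^n}\le\frac2{K+1}+\frac4n\binom{K+2}2\le\frac2K,
\]
so that $\|g\|_{\D^n}\ge K\|g\|_{\Om_K^n}$. The product of
$\lfloor d/(2K)\rfloor$ copies of $g$ in disjoint sets of variables has degree at
most $d$ and gives the claimed bound.
\end{proof}

\section{The estimate for \texorpdfstring{$L^p$}{Lp} norms}\label{sec:lp}

As in \cite{BKSVZ}, we average the interpolation formula over the group.

\begin{proof}[Proof of Corollary \ref{cor:lp}]
By Theorem \ref{thm:main} we may assume $p<\infty$. Fix $\z\in\T^n$ and take the
coefficients of Theorem \ref{thm:interp} for $Y_n=\Om_K^n$, with $C=9+2\log K$.
For $\bom\in\Om_K^n$, apply \eqref{eq:interp} to the polynomial
$f(\bom\,\cdot)\in\Pol$, where products are coordinatewise. This gives
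$f(\bom\z)=\sum_{\bxi}c_{\bxi}f(\bom\bxi)$. By Minkowski's inequality and
translation invariance on $\Om_K^n$,
\[
\frac1{K^n}\sum_{\bom\in\Om_K^n}|f(\bom\z)|^p\le C^{dp}\,\|f\|_{L^p(\Om_K^n)}^p.
\]
The average of the left side over $\z\in\T^n$ is $\|f\|_{L^p(\T^n)}^p$.
\end{proof}

\end{document}
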